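# A short proof of the Kotecký–Luckhaus large deviation principle for nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotecký and Luckhaus proved that vector-valued gradient fields with non-convex interactions satisfy a large deviation principle whose rate is a quasiconvex elastic energy. Their proof rests on an interpolation lemma for partition functions. We give a short proof that does not use it. The upper bound comes from one recursive inequality on cubes, and the lower bound from clamping on a grid of fixed microscopic size and Fatou's lemma. We also give a short proof of their convergence theorem for gradient Young–Gibbs measures.

## 1. Results

### 1.1 The model

Let $A\subset\mathbb Z^d$ be a finite set containing $0,\pm e_1,\dots,\pm e_d$. Let $U:(\mathbb R^m)^A\to[0,\infty)$ be Borel and invariant under adding a constant vector. Rotation invariance is not needed. Write $\nabla X(i)=(X(i+e_k)-X(i))_{k\le d}$. As in [KL], we assume throughout that
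$$r\ge p>1,\qquad \frac1r>\frac1p-\frac1d,$$
and that, for some $c,C>0$, all $X,Y,Z$ and all $s\in[0,1]$,
$$U(X)\ge c|\nabla X(0)|^p,\tag{A1}$$
$$U(sX+(1-s)Y+Z)\le C\Big(1+U(X)+U(Y)+\sum_{i\in A}|Z(i)|^r\Big).\tag{A2}$$

Put $U_i(X)=U(X(i+\cdot)|_A)$. For finite $\Lambda\subset\mathbb Z^d$ and Borel $E\subset(\mathbb R^m)^\Lambda$, define
$$\Lambda^\circ=\{i:i+A\subset\Lambda\},\qquad \partial\Lambda=\{i\in\Lambda:\operatorname{dist}(i,\mathbb Z^d\setminus\Lambda)\le\operatorname{diam}A\},$$
$$H_\Lambda=\sum_{i\in\Lambda^\circ}U_i,\qquad Z_\Lambda(E)=\int_E e^{-H_\Lambda(X)}\,dX .$$
We say that $X$ is *clamped to* $Y$ if $|X-Y|<1$ on $\partial\Lambda$, and set
$$F(\Lambda,Y)=-\log Z_\Lambda(X\text{ is clamped to }Y).$$
A matrix $L\in\mathbb R^{m\times d}$ is identified with the map $i\mapsto Li$.

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $\Omega_\varepsilon=\mathbb Z^d\cap\varepsilon^{-1}\Omega$. Then $|\partial\Omega_\varepsilon|=O(\varepsilon^{1-d})$. Sobolev functions on $\Omega$ are extended to compactly supported functions of the same class on $\mathbb R^d$.

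Let $[v]_\varepsilon(i)$ be $\varepsilon^{-1}$ times the mean of $v$ over the *cell* $\varepsilon i+[-\varepsilon/2,\varepsilon/2]^d$. Let $\Pi_\varepsilon X$ be the piecewise affine interpolation of $\varepsilon i\mapsto\varepsilon X(i)$ on the standard triangulation. The lattice $L^r$ norm and its balls are
$$\|X\|_{\varepsilon,\Lambda}^r=\varepsilon^{d+r}\sum_{i\in\Lambda}|X(i)|^r,\qquad N_\varepsilon(v,\kappa)=\{X:\|X-[v]_\varepsilon\|_{\varepsilon,\Omega_\varepsilon}<\kappa\}.$$

### 1.2 The theorems

**Theorem 1.**

(a) The limit $W(L)=\lim_{\varepsilon\to0}\varepsilon^d|\Omega|^{-1}F(\Omega_\varepsilon,L)$ exists and does not depend on $\Omega$. The function $W$ is continuous and quasiconvex, and $-C\le W(L)\le C(1+|L|^r)$.

(b) Put $\mathcal E(v)=\int_\Omega W(\nabla v)\,dx$. For every $v\in W^{1,p}(\Omega)$,
$$\lim_{\kappa\to0}\limsup_{\varepsilon\to0}\varepsilon^d\log Z_{\Omega_\varepsilon}(N_\varepsilon(v,\kappa))\le-\mathcal E(v).$$

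(c) For every $v\in W^{1,r}(\Omega)$ and $\kappa>0$,
$$\liminf_{\varepsilon\to0}\varepsilon^d\log Z_{\Omega_\varepsilon}(N_\varepsilon(v,\kappa))\ge-\mathcal E(v).$$

Now let $u\in W^{1,p}(\mathbb R^d)$ have compact support. The Gibbs measure $\mu_\varepsilon$ has density proportional to $e^{-H_{\Omega_\varepsilon}}$ on the configurations clamped to $[u]_\varepsilon$. These configurations are extended by $[u]_\varepsilon$ outside $\Omega_\varepsilon$. For small $\varepsilon$, $\Pi_\varepsilon X$ lies in $\mathcal V=W_0^{1,p}(D)$, where $D$ is a fixed large ball. We write $\|\cdot\|$ for the norm of $\mathcal V$. The embedding $\mathcal V\subset L^r$ is compact. Elements of $u+W_0^{1,p}(\Omega)$ are extended by $u$.

Call a family of configurations $(Y_\varepsilon)$ *tame* if its energy density is uniformly integrable:
$$\omega(M):=\limsup_{\varepsilon\to0}\ \varepsilon^d\sum_{i\in\Omega_\varepsilon^\circ}(U_i(Y_\varepsilon)-M)_+\longrightarrow0\quad\text{as }M\to\infty.$$
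Call $u$ *admissible* if $([u]_\varepsilon)$ is tame. Every $u\in W^{1,r}$ is admissible, by (D4) below. In particular, admissibility is no restriction when $p=r$.

**Theorem 2 (large deviation principle).** Let $u$ be admissible. Assume that $p=r$ or, more generally, that there is no Lavrentiev gap: for all $v\in u+W_0^{1,p}(\Omega)$,
$$\mathcal E(v)=\sup_{\delta>0}\,\inf\{\mathcal E(\bar v):\bar v\in u+W_0^{1,r}(\Omega),\ \|\bar v-v\|_{L^r}<\delta\}.\tag{L}$$
Define
$$I=\mathcal E-\inf_{u+W_0^{1,r}(\Omega)}\mathcal E\quad\text{on }u+W_0^{1,p}(\Omega),$$
and $I=\infty$ elsewhere in $\mathcal V$. Then $I$ has weakly compact sublevel sets, and
$$\limsup_{\varepsilon\to0}\varepsilon^d\log\mu_\varepsilon(\Pi_\varepsilon X\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad \liminf_{\varepsilon\to0}\varepsilon^d\log\mu_\varepsilon(\Pi_\varepsilon X\in\mathcal O)\ge-\inf_{\mathcal O}I$$
whenever $\mathcal C$ and $\mathcal V\setminus\mathcal O$ are weakly sequentially closed. This covers both the weak $W^{1,p}$ topology and the strong $L^r$ topology.

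These are Propositions 1.2 and 1.4 and Theorems 1.6 and 1.7 of [KL], in the arXiv numbering. The statement of Theorem 1.7 there needs two corrections, which we have made.

* In general $\Pi_\varepsilon X$ does not have trace exactly $u$. The principle must therefore be stated in an ambient space, as is also done in [CGR].
* For $p<r$ it is stated for all $u\in W^{1,p}$, and **in that generality it is false** (Section 7). The lower bound in [KL] is proved at functions in $W^{1,r}$, so that argument applies to $u\in W^{1,r}$. Theorem 2 includes all such $u$.

We also read the minimum over $u+W_0^{1,r}$ in [KL] as an infimum, since it need not be attained when $p<r$.

### 1.3 Previous work and what is new

For scalar fields, large deviation principles were proved by Deuschel, Giacomin and Ioffe [DGI] for strictly convex potentials, and by Sheffield [S] for more general ones. The result above is due to Kotecký and Luckhaus [KL]. Runa [R] obtained related representation theorems. Cicalese, Gloria and Ruf [CGR] treated random graphs, with two-sided $p$-growth and Lipschitz boundary data. Both works follow the strategy of [KL], and I know of no simpler proof in this generality.

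The core of that strategy is the interpolation lemma [KL, Lemma 2.3]. Its proof cuts a boundary layer into many strips, sorts configurations by a low-energy strip, doubles the integration variables, and estimates the Jacobian of a piecewise defined substitution. The theorem then needs several equivalent definitions of $W$, a blow-up lemma on shifted grids, and piecewise affine approximation.

The proof below uses none of these steps. It has two new ingredients.

1. **One shell and a recursion** (Proposition 6). If the outer shell of a cube carries much energy, its contribution is exponentially smaller than the same partition function on the inner cube, and is absorbed. If it carries little energy, the inner configuration has *some* cheap clamped extension, and a unit ball around that extension suffices. No change of variables is made.
2. **Cubes of fixed microscopic size** (Proposition 5). On such cubes a Sobolev function is asymptotically affine almost everywhere. Fatou's lemma then gives the lower bound with the boundary condition already in place.

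Lemmas 3 and 4 are versions of the standard tree and subadditivity bounds, also used in [KL]. The way (A2) is applied to a cut-off comes from [KL]. Localising at Lebesgue points is the blow-up idea of Fonseca and Müller [FM]. We use only textbook measure theory and Sobolev theory, as in [EG].

Sections 2–5 contain the whole proof of Theorems 1 and 2. Section 6 proves the remaining theorem of [KL], on Young–Gibbs measures.

## 2. Preliminaries

Constants $C$ may change from line to line. By (A2), $U(L)\le C(1+|L|^r)$, and
$$U_i(X)\le C(1+U_i(Y))\quad\text{if }|X-Y|\le1\text{ on }i+A.\tag{1}$$
By the definitions,
$$i\notin\Lambda^\circ\ \Longrightarrow\ (i+A)\cap\Lambda\subset\partial\Lambda.\tag{2}$$

**Lemma 3 (integrating out).** Let $S\subset\Lambda$ and $T\ge1$, and fix $Y$. Suppose that $|X-Y|\le T$ on $\partial\Lambda$ for all $X\in E$. Then, for any values of $X$ outside $S$,
$$\int 1_E\exp\Big(-\tfrac12\sum_{i\in S\cap\Lambda^\circ}U_i\Big)\,dX_S\le e^{C|S|}\,T^{m|\partial\Lambda|}.$$

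*Proof.* By (A1) and (2), the integrand is bounded by a product with one factor for each $i\in S$. The factor is $\exp(-c'|X(i+e_1)-X(i)|^p)$ if $i\in\Lambda^\circ$, and $1_{|X(i)-Y(i)|\le T}$ otherwise. Integrate in increasing order of the first coordinate of $i$. When its turn comes, $X(i)$ occurs only in its own factor. ∎

We will take $T$ at most polynomial in the diameter of $\Lambda$, so that $T^{m|\partial\Lambda|}=e^{o(|\Lambda|)}$.

For $T\in[1,\infty]$, define $F^T(\Lambda,Y)$ like $F(\Lambda,Y)$, with the extra constraint $|X-Y|<T$ on all of $\Lambda$. Lemma 3 gives $F^T\ge F\ge-C|\Lambda|$.

**Lemma 4 (gluing).** Let $(B_k)$ be a possibly empty family of disjoint subsets of $\Lambda$, and put $\Gamma=\Lambda\setminus\bigcup_kB_k^\circ$. Then
$$F^T(\Lambda,Y)\le\sum_kF^T(B_k,Y)+C|\Gamma|+C\sum_{i\in\Gamma\cap\Lambda^\circ}U_i(Y).$$

*Proof.* Impose the constraints of $F^T(B_k,Y)$ on each $B_k$, and $|X-Y|<1$ at the remaining sites. These imply the constraints of $F^T(\Lambda,Y)$. For $i\in\Gamma\cap\Lambda^\circ$, (2) shows that $|X-Y|<1$ on $i+A$. Bound these terms by (1). The remaining integral factorises. ∎

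### Discretisation

We record four routine facts.

**(D1)** By Jensen's inequality, $\|[v]_\varepsilon\|_{\varepsilon,\Lambda}$ is at most the $L^r$ norm of $v$ on the union of the cells of $\Lambda$.

**(D2)** By equivalence of norms on each simplex,
$$\|\Pi_\varepsilon X\|_{L^r}\asymp\|X\|_{\varepsilon,\mathbb Z^d},\qquad \|\nabla\Pi_\varepsilon X\|_{L^p}^p\asymp\varepsilon^d\sum_i|\nabla X(i)|^p.$$
Also $\Pi_\varepsilon[v]_\varepsilon\to v$ in $L^r$, by (D1) and density of smooth functions.

Consequently, if $v=u$ outside $\Omega$ and $X=[u]_\varepsilon$ outside $\Omega_\varepsilon$, then $\|\Pi_\varepsilon X-v\|_{L^r}$ and $\|X-[v]_\varepsilon\|_{\varepsilon,\Omega_\varepsilon}$ bound each other up to a constant factor and an error $o(1)$, uniformly in $X$. The same holds with $L^r(\Omega)$, because each point of $\varepsilon\Omega_\varepsilon$ is a vertex of a simplex with a fixed fraction of its volume in $\Omega$. So Theorem 1 can equally be stated with $\Pi_\varepsilon$, as in [KL].

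**(D3)** Let $v_\varepsilon\to v$ in $W^{1,q}(\mathbb R^d)$, with $1\le q<\infty$. Let $i_\varepsilon(x)\in\mathbb Z^d$ be measurable, with $|i_\varepsilon(x)-x/\varepsilon|$ uniformly bounded. Then for each $a\in\mathbb Z^d$,
$$[v_\varepsilon]_\varepsilon(i_\varepsilon(x)+a)-[v_\varepsilon]_\varepsilon(i_\varepsilon(x))\longrightarrow\nabla v(x)a\quad\text{in }L^q(dx).$$
Indeed, the left side is an average of $(\nabla v_\varepsilon)a$ against a probability density bounded by $\varepsilon^{-d}$ and supported within $O(\varepsilon)$ of $x$. Apply Jensen's inequality and continuity of translations in $L^q$.

**(D4)** If $(Y_\varepsilon)$ is tame and $\phi_\varepsilon$ converges in $W^{1,r}(\mathbb R^d)$, then $(Y_\varepsilon+[\phi_\varepsilon]_\varepsilon)$ is tame. Indeed, by (A2) and invariance under constants,
$$U_i(Y+Z)\le C\Big(1+U_i(Y)+\sum_{a\in A}|Z(i+a)-Z(i)|^r\Big).$$
For $Z=[\phi_\varepsilon]_\varepsilon$ the last sum is uniformly integrable by (D3). Taking $Y_\varepsilon=0$ shows that every $u\in W^{1,r}$ is admissible.

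### Existence of $W$

Let $Q_n=\{0,\dots,n-1\}^d$ and $w_n(L)=n^{-d}F(Q_n,L)$. Lemmas 3 and 4 give $-C\le w_n(L)\le C(1+|L|^r)$. Call the sets $b+Q_n$, with $b\in n\mathbb Z^d$, *grid cubes*.

Apply Lemma 4 to the grid cubes contained in $\Omega_\varepsilon$. Since $\limsup\varepsilon^d|\Gamma|\le C|\Omega|/n$, we get
$$\limsup_{\varepsilon\to0}\varepsilon^dF(\Omega_\varepsilon,L)\le|\Omega|\,\tilde w_n(L),\qquad \tilde w_n(L):=w_n(L)+\frac{C(1+|L|^r)}n.$$
When $\Omega$ is the unit cube, this says that $\limsup_Nw_N\le\tilde w_n$ for every $n$. Hence
$$W:=\lim_nw_n=\inf_n\tilde w_n$$
exists. For general $\Omega$, take a centred open cube $Q\supset\overline\Omega$. Apply Lemma 4 in $\mathbb Z^d\cap\varepsilon^{-1}Q$ to the set $\Omega_\varepsilon$ together with the grid cubes in its complement. This gives
$$|Q|\,W(L)\le\liminf_{\varepsilon\to0}\varepsilon^dF(\Omega_\varepsilon,L)+|Q\setminus\Omega|\,\tilde w_n(L).$$
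Letting $n\to\infty$ proves the limit in Theorem 1(a).

The clamp is an open condition, so Fatou's lemma gives
$$\limsup_kF^{T_k}(Q_n,Y_k)\le F(Q_n,L)\quad\text{if }Y_k\to L\text{ on }Q_n\text{ and }T_k\to\infty.\tag{3}$$
The choice $T_k=\infty$ shows that $w_n$ is upper semicontinuous. Hence so is $W=\inf_n\tilde w_n$.

## 3. The lower bound

**Proposition 5.** Let $u$ be admissible, $v\in u+W_0^{1,r}(\Omega)$ and $\kappa>0$. Then
$$\liminf_{\varepsilon\to0}\varepsilon^d\log Z_{\Omega_\varepsilon}\big(X\in N_\varepsilon(v,\kappa),\ X\text{ is clamped to }[u]_\varepsilon\big)\ge-\mathcal E(v).$$

*Proof.* Choose $\phi_\varepsilon\in C_c^\infty(\Omega)$ converging to $v-u$ in $W^{1,r}$, with supports approaching $\partial\Omega$ so slowly that $[\phi_\varepsilon]_\varepsilon=0$ on $\partial\Omega_\varepsilon$. The family $Y_\varepsilon=[u+\phi_\varepsilon]_\varepsilon$ is tame by (D4), and it defines the same clamp as $[u]_\varepsilon$.

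Put $T=\varepsilon^{-1/2}$. For small $\varepsilon$, the bound $|X-Y_\varepsilon|<T$ implies $X\in N_\varepsilon(v,\kappa)$, by (D1). It therefore suffices to show
$$\limsup_{\varepsilon\to0}\varepsilon^dF^T(\Omega_\varepsilon,Y_\varepsilon)\le\mathcal E(v).$$

Fix $n$ and $M\ge1$. For a grid cube $B$, Lemma 4 with the empty family gives
$$F^T(B,Y_\varepsilon)\le C_0Mn^d+C\sum_{i\in B^\circ}(U_i(Y_\varepsilon)-M)_+.\tag{4}$$
Let $B_\varepsilon(x)$ be the grid cube containing $\lfloor x/\varepsilon\rfloor$, and put
$$f_\varepsilon(x)=\min\{n^{-d}F^T(B_\varepsilon(x),Y_\varepsilon),\,C_0M\}\in[-C,C_0M].$$
Apply Lemma 4 to the grid cubes in $\Omega_\varepsilon$. Use (4) for the cubes where the truncation is active, and $U_i\le M+(U_i-M)_+$ on $\Gamma$. The result is
$$\varepsilon^dF^T(\Omega_\varepsilon,Y_\varepsilon)\le\int_\Omega f_\varepsilon\,dx+\frac{CM}n+C\omega(M)+o(1).$$

By (D3), every sequence $\varepsilon\to0$ has a subsequence along which the following holds for almost every $x$: the configuration $Y_\varepsilon|_{B_\varepsilon(x)}$, translated to $Q_n$ and normalised to vanish at $0$, converges to the linear map $\nabla v(x)$. By (3) and Fatou's lemma for the bounded functions $f_\varepsilon$,
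$$\limsup_{\varepsilon\to0}\varepsilon^dF^T(\Omega_\varepsilon,Y_\varepsilon)\le\int_\Omega\min\{w_n(\nabla v),C_0M\}\,dx+\frac{CM}n+C\omega(M).$$
As $n\to\infty$, bounded convergence gives the bound $\mathcal E(v)+C\omega(M)$. Let $M\to\infty$. ∎

Taking $u=v$ proves Theorem 1(c). Taking $u=L$ near $\overline\Omega$ gives $|\Omega|W(L)\le\mathcal E(L+\phi)$ for all $\phi\in W_0^{1,r}(\Omega)$. Thus $W$ is quasiconvex.

## 4. The upper bound

Fix $L$. For $\delta>0$ put
$$z_n(\delta)=Z_{Q_n}\Big(\sum_{Q_n}|X-L|^r\le\delta n^{d+r}\Big),\qquad \Phi=\lim_{\delta\to0}\limsup_{n\to\infty}n^{-d}\log z_n(\delta).$$
Translating the cube, or adding a constant to the map $L$, does not change $z_n(\delta)$. Lemma 3 gives $\Phi<\infty$.

**Proposition 6.** $\Phi\le-W(L)$.

*Proof.* We may assume $\Phi>-\infty$. Fix $t>0$, $\eta\in(0,\frac18)$ and $\delta\in(0,1)$, and let $n$ be large. Constants may depend on $L$, but not on $t,\eta,\delta,n$.

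Let $B\subset Q_n$ be the concentric cube of side $n'=n-2\lceil\eta n\rceil\ge n/2$. Define the shell and its energy by
$$S=Q_n\setminus B,\qquad G=H_{Q_n}-H_B .$$
Both $|S|$ and the number of terms in $G$ are at most $C\eta n^d$. Let $E$ be the event defining $z_n(\delta)$. By Lemma 3,
$$\int1_E\,e^{-G/2}\,dX_S\le e^{C\eta n^d}\quad\text{for every }X_B.\tag{5}$$

*Expensive shell.* On $E$ we have $\sum_B|X-L|^r\le2^{d+r}\delta\,(n')^{d+r}$. So (5) gives
$$Z_{Q_n}(E\cap\{G>tn^d\})\le e^{(C\eta-t/2)n^d}\,z_{n'}(2^{d+r}\delta).\tag{6}$$

*Cheap shell.* Put $\alpha=t+\eta+\delta\eta^{-r}$. We claim that, for every $X_B$,
$$\int1_{E\cap\{G\le tn^d\}}\,e^{-G}\,dX_S\le e^{C\alpha n^d}\int1_{\{X\text{ clamped to }L\}}\,e^{-G}\,dX_S.\tag{7}$$
The left side is zero unless $X_B$ has an extension $X\in E$ with $G(X)\le tn^d$. Pick one such $X$, and set
$$\theta(i)=\Big(1-\frac{2\operatorname{dist}(i,B)}{\eta n}\Big)_+,\qquad \hat X=\theta X+(1-\theta)L.$$
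Then $\hat X=X$ on $B$ and $\hat X=L$ on $\partial Q_n\subset S$. On $i+A$, write
$$\hat X=\theta(i)X+(1-\theta(i))L+(\theta-\theta(i))(X-L).$$
By (A2),
$$U_i(\hat X)\le C\Big(1+U_i(X)+(\eta n)^{-r}\sum_{i+A}|X-L|^r\Big).$$
Summing over the terms of $G$ gives $G(\hat X)\le C\alpha n^d$.

Now move the values of $\hat X$ on $S$ by less than $1$ each. The resulting configurations are clamped to $L$, and they satisfy $G\le C\alpha n^d$ by (1). They fill a set of volume at least $e^{-C|S|}$. So the integral on the right of (7) is at least $e^{-C\alpha n^d}$. The left side is at most $e^{C\eta n^d}$ by (5). This proves (7).

*Absorption.* Multiply (7) by $e^{-H_B}$, integrate over $X_B$, and add (6):
$$z_n(\delta)\le e^{(C\alpha-w_n(L))n^d}+e^{(C\eta-t/2)n^d}\,z_{n'}(2^{d+r}\delta).$$
Letting $n\to\infty$ and then $\delta\to0$ gives
$$\Phi\le\max\{C(t+\eta)-W(L),\ C\eta-t/2+(1-2\eta)^d\Phi\}.$$
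Letting $\eta\to0$ gives $\Phi\le\max\{Ct-W(L),\,\Phi-t/2\}$. Since $\Phi$ is finite, $\Phi\le Ct-W(L)$. Let $t\to0$. ∎

**Proof of Theorem 1(b).** Fix $M,\sigma>0$, and put $g=\min\{W(\nabla v),M\}$, a bounded function. Almost every $x\in\Omega$ is a Lebesgue point of $g$ and an $L^p$-Lebesgue point of $\nabla v$. Fix such an $x$ and let $L=\nabla v(x)$. By Proposition 6 there is $\delta>0$ with
$$\limsup_n n^{-d}\log z_n(\delta)\le-g(x)+\sigma.$$

Let $Q\subset\Omega$ be the closed cube with centre $x$ and small side $\rho$. Let $\ell$ be the affine map with gradient $L$ and the same mean as $v$ on $Q$. The Sobolev–Poincaré inequality gives
$$\|v-\ell\|_{L^r(Q)}\le C\rho^{1+d/r}\Big(\rho^{-d}\int_Q|\nabla v-L|^p\Big)^{1/p}=o(\rho^{1+d/r}).$$
So for every sufficiently small $\rho$ there is $\kappa_Q>0$ with
$$(\kappa_Q+\|v-\ell\|_{L^r(Q)})^r<\delta\rho^{d+r}.$$

Let $B_Q$ be a lattice cube of side $n\sim\rho/\varepsilon$ whose cells lie in $Q$. By (D1), for small $\varepsilon$,
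$$\|X-[v]_\varepsilon\|_{\varepsilon,B_Q}<\kappa_Q\quad\Longrightarrow\quad\sum_{B_Q}|X-[\ell]_\varepsilon|^r\le\delta n^{d+r}.$$
Here $[\ell]_\varepsilon$ is $L$ plus a constant. Hence, for every sufficiently small $\rho$,
$$\limsup_{\varepsilon\to0}\varepsilon^d\log Z_{B_Q}\big(\|X-[v]_\varepsilon\|_{\varepsilon,B_Q}<\kappa_Q\big)\le|Q|(\sigma-g(x))\le\int_Q(2\sigma-g).\tag{8}$$

By Vitali's covering theorem, finitely many disjoint cubes satisfying (8) cover $\Omega$ up to a set of measure less than $\sigma$. Let $\kappa$ be the smallest of their $\kappa_Q$, and put $S=\Omega_\varepsilon\setminus\bigcup_QB_Q$. Then $\varepsilon^d|S|\le\sigma$ for small $\varepsilon$, and
$$H_{\Omega_\varepsilon}\ge\sum_QH_{B_Q}+\sum_{i\in S\cap\Omega_\varepsilon^\circ}U_i.$$
Integrate out $S$ by Lemma 3. What remains is bounded by the product of the partition functions in (8). Therefore
$$\limsup_{\varepsilon\to0}\varepsilon^d\log Z_{\Omega_\varepsilon}(N_\varepsilon(v,\kappa))\le-\int_\Omega g+(C+M)\sigma.$$
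The left side decreases as $\kappa$ decreases. Let $\sigma\to0$ and then $M\to\infty$. ∎

**End of the proof of Theorem 1(a).** Let $v_k,v\in W^{1,r}(\Omega)$ with $v_k\to v$ in $L^r(\Omega)$. By (D1), $N_\varepsilon(v_k,\kappa/2)\subset N_\varepsilon(v,\kappa)$ for each large $k$ and all small $\varepsilon$. Parts (b) and (c) then give
$$\mathcal E(v)\le\liminf_k\mathcal E(v_k).$$
Applied to linear maps, this shows that $W$ is lower semicontinuous, and hence continuous. ∎

This semicontinuity also shows that $\mathcal E$ is weakly sequentially lower semicontinuous on $W^{1,r}(\Omega)$, and that (L) holds when $p=r$.

## 5. Proof of Theorem 2

Let $J=\mathcal E$ on $u+W_0^{1,p}(\Omega)$ and $J=\infty$ elsewhere. We first work with the unnormalised measures
$$\mathsf Z_\varepsilon(\mathcal A)=Z_{\Omega_\varepsilon}(X\text{ is clamped to }[u]_\varepsilon,\ \Pi_\varepsilon X\in\mathcal A).$$

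*Tightness.* Let $X$ be clamped. For $i\in\Omega_\varepsilon^\circ$, (A1) controls $\nabla X(i)$. For the other $i$, (2) gives $|\nabla X(i)-\nabla[u]_\varepsilon(i)|\le C$, and this difference vanishes at all but $O(\varepsilon^{1-d})$ of them. By (D2), (D3) and Poincaré's inequality on $D$,
$$\|\Pi_\varepsilon X\|^p\le C(1+\varepsilon^dH_{\Omega_\varepsilon}(X)).\tag{9}$$
Lemma 3, with $S=\Omega_\varepsilon$ and $T=1$, now gives
$$\limsup_{\varepsilon\to0}\varepsilon^d\log\mathsf Z_\varepsilon(\|\cdot\|>M)\le C-M^p/C.\tag{10}$$

*Upper bound.* Let $a<\inf_{\mathcal C}J$, and fix $M$. The set
$$\mathcal K=\{v\in\mathcal C\cap(u+W_0^{1,p}(\Omega)):\|v\|\le M\}$$
is compact in $L^r$. By Theorem 1(b) and (D2), it is covered by finitely many open $L^r$ balls $\mathcal B_j$ with $\limsup\varepsilon^d\log\mathsf Z_\varepsilon(\mathcal B_j)\le-a$.

For small $\varepsilon$, these balls contain every $\Pi_\varepsilon X\in\mathcal C$ of norm at most $M$. Otherwise a sequence of exceptions would converge, weakly and in $L^r$, to some $v\in\mathcal C$ outside the balls. This $v$ equals $u$ outside $\overline\Omega$. Since $\Omega$ is Lipschitz, it belongs to $\mathcal K$, a contradiction.

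Use (10), and let $M\to\infty$ and $a\uparrow\inf_{\mathcal C}J$. We obtain
$$\limsup_{\varepsilon\to0}\varepsilon^d\log\mathsf Z_\varepsilon(\mathcal C)\le-\inf_{\mathcal C}J.\tag{11}$$

*Lower bound.* Let $v\in\mathcal O$ with $J(v)<\infty$. By (L), Proposition 5 and (D2), every $L^r$ ball $\mathcal B$ centred at $v$ satisfies $\liminf\varepsilon^d\log\mathsf Z_\varepsilon(\mathcal B)\ge-J(v)$.

Choose $M$ so that the right side of (10) is less than $-J(v)$. A bounded sequence in $\mathcal V$ that converges in $L^r$ converges weakly. Hence $\mathcal B\cap\{\|\cdot\|\le M\}\subset\mathcal O$ when $\mathcal B$ is small enough. Therefore
$$\liminf_{\varepsilon\to0}\varepsilon^d\log\mathsf Z_\varepsilon(\mathcal O)\ge-\inf_{\mathcal O}J.\tag{12}$$

*Normalisation.* Taking $\mathcal C=\mathcal O=\mathcal V$ gives $\varepsilon^dF(\Omega_\varepsilon,[u]_\varepsilon)\to\inf J$. This limit is finite by Lemma 3, Lemma 4 and admissibility. By (L), it equals the infimum of $\mathcal E$ over $u+W_0^{1,r}(\Omega)$. Dividing by $\mathsf Z_\varepsilon(\mathcal V)$ turns (11) and (12) into the stated bounds.

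Finally, (10) and (12) show that the sublevel sets of $J$ are bounded. They are weakly sequentially closed, because the right side of (L) is lower semicontinuous in $L^r$. Hence they are weakly compact. ∎

## 6. Gradient Young–Gibbs measures

Let $\mathcal S=(\mathbb R^m)^{\mathbb Z^d}/\mathbb R^m$, with the product topology. For finite $\Lambda$ put $\bar H_\Lambda=\sum_{i\in\Lambda-A}U_i$. Let $K_\Lambda(\cdot|\xi)$ be the kernel that resamples $\xi$ on $\Lambda$ with density $e^{-\bar H_\Lambda}/\bar Z_\Lambda(\xi)$. Let $\mathcal G^p$ be the set of probability measures on $\mathcal S$ that are invariant under every $K_\Lambda$ and give each $\nabla\xi(i)$ a finite $p$th moment.

A *test function* is a function $\varphi$ on $\mathcal V\times\mathcal P(\mathcal S)\times\Omega$ that is sequentially continuous for the weak topologies and satisfies, for every $\delta>0$,
$$|\varphi(v,\mu,x)|\le\chi(x)\,e^{a\|v\|^p}\big(\delta\mu(g)+C_\delta\big),\qquad g(\xi)=\sum_{i\in\Delta}|\nabla\xi(i)|^p.\tag{13}$$
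Here $\chi\in C_c(\Omega)$, $a>0$ and the finite set $\Delta$ depend only on $\varphi$.

**Theorem 7** ([KL, Theorem 1.10]). Suppose that $\varepsilon^dH_{\Omega_\varepsilon}([u]_\varepsilon)=O(1)$, as holds for admissible $u$. There exist a sequence $\varepsilon_k\to0$, a probability measure $\gamma$ on $u+W_0^{1,p}(\Omega)$, and a measurable family $\nu_{x,v}\in\mathcal P(\mathcal G^p)$ such that, for every test function,
$$\lim_{\Lambda\uparrow\mathbb Z^d}\lim_{k\to\infty}\iint\varphi\big(\Pi_{\varepsilon_k}X,K_\Lambda(\cdot|X(\lfloor x/\varepsilon_k\rfloor+\cdot)),x\big)\,dx\,d\mu_{\varepsilon_k}=\iiint\varphi(v,\mu,x)\,d\nu_{x,v}(\mu)\,dx\,d\gamma(v).$$
Moreover, $\int\mu(\nabla\xi(0))\,d\nu_{x,v}(\mu)=\nabla v(x)$ for almost every $(x,v)$. Under the hypotheses of Theorem 2, $\gamma$ is concentrated on the minimisers of $I$.

*Proof.* By (1), Jensen's inequality and Lemma 3,
$$\bar Z_\Lambda\ge e^{-C_\Lambda(1+\bar H_\Lambda)},\qquad K_\Lambda\bar H_\Lambda\le2\log K_\Lambda e^{\bar H_\Lambda/2}\le C_\Lambda(1+\bar H_\Lambda).\tag{14}$$

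*Step 1: a joint limit.* Sample $X$ from $\mu_\varepsilon$ and, independently, $x$ uniformly from $\Omega$. Put
$$h_\varepsilon=\varepsilon^dH_{\Omega_\varepsilon}(X),\qquad V_\varepsilon=\Pi_\varepsilon X,\qquad \xi_\varepsilon=X(\lfloor x/\varepsilon\rfloor+\cdot).$$
Lemmas 3 and 4 give $\mathbb Ee^{H_{\Omega_\varepsilon}/2}\le e^{C\varepsilon^{-d}}$. By Jensen's inequality, $\limsup_\varepsilon\mathbb Ee^{bh_\varepsilon}<\infty$ for every $b$. By (9), both $\|V_\varepsilon\|^p$ and $\int_\Omega|\nabla\xi_\varepsilon(i)|^p\,dx$ are at most $C(1+h_\varepsilon)$.

The laws of $(h_\varepsilon,V_\varepsilon,x,\xi_\varepsilon)$ are therefore tight in $\mathbb R\times L^r\times\Omega\times\mathcal S$. By the theorems of Prokhorov and Skorokhod, along some $\varepsilon_k\to0$ we can realise them so that
$$(h_k,V_k,x_k,\xi_k)\to(h,V,x,\xi)\quad\text{almost surely}.$$
By (9), $V_k\rightharpoonup V\in u+W_0^{1,p}(\Omega)$. The limits $V$ and $x$ are independent. Fatou's lemma gives
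$$\mathbb E\,e^{b\|V\|^p}(1+|\nabla\xi(i)|^p)<\infty\quad\text{for all }b,i.\tag{15}$$
Let $\gamma$ be the law of $V$. When Theorem 2 applies, its upper bound in $L^r$ gives $\gamma(I=0)=1$.

*Step 2: Borel observables.* Since $U$ need not be continuous, we show that $f(\xi_k)\to f(\xi)$ in probability for every bounded local Borel function $f$.

Regard $f$ as a function of $(\xi(i)-\xi(i_0))_{i\in\Lambda}$, where $i_0\notin\Lambda$. Given $x_k$, the law of $\xi_k$ is $K_\Lambda$-invariant unless $x_k$ is within $O(\varepsilon_k)$ of $\partial\Omega$. So for Borel $N\subset(\mathbb R^m)^\Lambda$, (14) gives
$$\mathbb P(\xi_k\in N)\le o(1)+\mathbb P(\bar H_\Lambda(\xi_k)>M)+C_{\Lambda,M}|N|.$$
The variables $\bar H_\Lambda(\xi_k)$ are tight, because $U$ is locally bounded. By Lusin's theorem, there is an open $N$ of arbitrarily small measure such that $f|_{N^c}$ is continuous. Since also $\mathbb P(\xi\in N)\le\liminf_k\mathbb P(\xi_k\in N)$, the claim follows.

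Apply the claim to $K_\Lambda f$, with $f$ in a countable convergence-determining family of local functions. This shows that $K_\Lambda(\cdot|\xi_k)\to K_\Lambda(\cdot|\xi)$ in probability.

*Step 3: the Gibbs property.* For $x_k$ away from the boundary, resampling $X$ on $\lfloor x_k/\varepsilon_k\rfloor+\Lambda$ preserves its law. It changes $V_k$ in $L^r$ by at most $\varepsilon_k^{1+d/r}$ times a tight random variable. With Step 2, this gives
$$\mathbb E\big[\psi(V,x)\,(f-K_\Lambda f)(\xi)\big]=0$$
for bounded local $f$ and bounded Lipschitz $\psi$ on $L^r\times\Omega$. Hence $K_\Lambda(\cdot|\xi)$ is the conditional law of $\xi$ given
$$\mathcal T_\Lambda=\sigma\big(V,\ x,\ \xi(i)-\xi(j):i,j\notin\Lambda\big).$$

As in the classical extremal decomposition [G, Chapter 7], let $\pi$ be the conditional law of $\xi$ given $\bigcap_\Lambda\mathcal T_\Lambda$. Backward martingale convergence gives $K_\Lambda(\cdot|\xi)\to\pi$ almost surely, along any sequence $\Lambda\uparrow\mathbb Z^d$. The tower property and (15) give $\pi\in\mathcal G^p$ almost surely. Define $\nu_{x,v}$ as the conditional law of $\pi$ given $x$ and $V=v$.

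*Step 4: test functions.* By Steps 1–3, $\varphi$ converges in probability in each of the two limits. It remains to check uniform integrability. Since $\delta$ in (13) is arbitrary and the exponential factor is bounded in $L^2$, it suffices to bound the expectation of $\chi\,e^{a\|v\|^p}K_\Lambda g$.

For the first limit, fix $\Lambda\supset\Delta$. By (A1) and (14), $\int\chi(x)K_\Lambda g(\xi_\varepsilon)\,dx\le C_\Lambda(1+h_\varepsilon)$ for small $\varepsilon$. The exponential moments of $h_\varepsilon$ give the required bound. For the second limit, Step 3 gives
$$\mathbb E\big[e^{a\|V\|^p}K_\Lambda g(\xi)\big]=\mathbb E\big[e^{a\|V\|^p}g(\xi)\big],$$
which is finite by (15) and does not depend on $\Lambda$.

*Step 5: the slope.* For $\zeta\in C_c^\infty(\Omega)$, summation by parts gives
$$\int\zeta(x)\,\nabla X(\lfloor x/\varepsilon\rfloor)\,dx=-\int V_\varepsilon\otimes\nabla\zeta\,dx+O(\varepsilon\|V_\varepsilon\|).$$
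Multiply by a bounded $L^r$-continuous function of $V_\varepsilon$ and take expectations. Since $p>1$, the moment bounds of Step 1 allow us to pass to the limit. This yields $\mathbb E[\nabla\xi(0)\mid V,x]=\nabla V(x)$, which is the slope identity. ∎

## 7. A condition on $u$ is needed when $p<r$

Take $d=m=1$, $p=2$, $r=4$, $A=\{-1,0,1\}$, $\Omega=(0,1)$ and $\varepsilon=1/n$. Write $s_i=X(i+1)-X(i)$, and let
$$U_i=s_i^2+(s_i-s_{i-1})^4,\qquad H=H_{\Omega_\varepsilon}=\sum_{i=2}^{n-2}U_i.$$
Conditions (A1) and (A2) hold. The substitution $X\mapsto X+L$ shows that $W(L)=L^2+W(0)$. So (L) holds for every $u\in W^{1,2}$.

Let $u(x)=x^{5/9}$ on $\Omega$, with any $W^{1,2}$ extension. We show that the large deviation upper bound fails.

The clamp forces $s_1\asymp n^{4/9}$. Let $X^*$ minimise $H$ on the closure of the clamped set. As a competitor, let the slope fall linearly to zero in $\lceil n^{2/9}\rceil$ steps, and then use bounded slopes to meet the right clamp. This gives $H(X^*)=O(n^{10/9})$.

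Suppose that $\sum_i(s_i^*)^2=O(n)$ along a subsequence. Then $s_j^*\le s_1^*/2$ for some $j=O(n^{1/9})$. Hölder's inequality gives
$$H(X^*)\ge(s_1^*/2)^4j^{-3}\ge c\,n^{13/9},$$
a contradiction. Hence $\|\Pi_\varepsilon X^*\|\to\infty$.

By convexity, $H(\frac{X+X^*}2)-H(X^*)\le\frac12(H(X)-H(X^*))$. The substitution $X\mapsto\frac{X+X^*}2$ therefore gives $\mathbb E\,e^{(H-H(X^*))/2}\le2^n$. So $H(X)-H(X^*)\le2n$ with probability tending to one. By minimality and the quadratic term in $H$,
$$H(X)-H(X^*)\ge\sum_{i=2}^{n-2}(s_i-s_i^*)^2.$$
Thus $\|\Pi_\varepsilon X-\Pi_\varepsilon X^*\|\le C$ with probability tending to one.

By the uniform boundedness principle, some $\lambda\in\mathcal V^*$ is unbounded on the sequence $\Pi_\varepsilon X^*$. For every $M$, the weakly closed set $\{|\lambda|\ge M\}$ then has probability tending to one along a subsequence. But $I$ has bounded sublevel sets, so $I\ge1$ on this set when $M$ is large. This contradicts the upper bound.
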